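\documentclass[journal, onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,bm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Er}{E_{\text{r}}}
\newcommand{\Ex}{\mathbb{E}}

\begin{document}

\title{A Sphere Packing Bound for Pseudo-Shattering\\ in Dimension Three and Higher}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Alon and Sivashankar recently studied how many pairs of columns of a $b$-ary matrix with $k$ rows can be pseudo-shattered. In this paper, we consider sets of $d\geq 3$ columns. When the number of columns is large, the least possible fraction of $d$-sets that are not $\ell$-pseudo-shattered decays exponentially in $k$. We first show that the base of this exponential is $(1+o(1))\,d\ell/b$ as $b/\ell\to\infty$. Uniformly random matrices are thus asymptotically optimal for every $d\geq3$, although they are not for $d=2$. We then prove that their exponent is optimal up to an absolute constant factor for all $d$, all $b$ and all $\ell\leq b/2$. Finally, we determine to leading order, for large alphabets, the rate of matrices in which every $d$-set is pseudo-shattered.
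\end{abstract}

\section{Introduction}

Pseudocubes were introduced by Daniely and Shalev-Shwartz \cite{DS} as a replacement for the Boolean cube in multiclass learning, and their list version plays the same role in list learning \cite{CP}. A set of columns of a matrix is pseudo-shattered if the rows, restricted to those columns, contain a pseudocube. Hanneke, Meng, Moran and Shaeiri \cite{HMMS} proved a sharp Sauer lemma for this notion, which says how many distinct rows force a pseudo-shattered set.

The dual problem fixes the number $k$ of rows and asks how many $d$-sets of columns can be pseudo-shattered. For ordinary shattering it was studied by Das and M\'esz\'aros \cite{DM} and by Alon, Sivashankar and Zhu \cite{ASZ}. It is related to the independent families of Kleitman and Spencer \cite{KS} and to qualitatively independent partitions \cite{GKV}. For pseudo-shattering, the problem was raised by Alon and Sivashankar \cite{AS}, who restricted their attention to $d=2$. There Tur\'an's theorem reduces it to a clique problem, which they solved asymptotically for list size $\ell=1$. No such reduction is available for $d\geq3$, and we are not aware of earlier results in this range outside the case $\ell=b-1$ of ordinary shattering.

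In this paper, we treat the fraction of $d$-sets that are not pseudo-shattered as a probability of error, and we study its optimal exponent. Uniformly random matrices give a lower bound on the exponent. Our main result is an upper bound which, for every $d\geq 3$, matches it up to an additive term that vanishes as the alphabet grows. A second upper bound is tight up to a constant factor, uniformly in the alphabet size and in the dimension. We do not determine the exact exponent for a fixed alphabet, and we do not address the conjecture of \cite{AS} on the exact optimum for pairs.

The upper bounds have the form of a sphere packing argument. As in Haroutunian's proof \cite{Har}, the probability of error is bounded in terms of the divergence from an auxiliary distribution under which errors are certain. As in \cite{Bla} and \cite[Sec.~V]{DW}, the auxiliary channel changes from one position to the next according to a sequence of states. Here that sequence is random, and the information that the columns reveal about it produces the factor $d$. The auxiliary channels are built from conditionally independent copies, a device familiar from entropy proofs of Sidorenko-type inequalities \cite{KR}, \cite{Sze}.

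\section{Definitions}

Fix integers $b>\ell\geq1$ and $d\geq2$, and put
\begin{equation*}
q=b/\ell,\qquad c=d-1,\qquad [b]=\{1,\ldots,b\}.
\end{equation*}
Points of $[b]^d$ are written $y=(y_0,\ldots,y_c)$. A line in direction $j$ is obtained by fixing all coordinates except $y_j$. A nonempty set $C\subseteq[b]^d$ is an \emph{$\ell$-pseudocube} if every line that meets $C$ contains at least $\ell+1$ points of $C$. We call a set \emph{free} if it contains no $\ell$-pseudocube. Subsets of free sets are free.

We will repeatedly use the following consequence of the definition, which we call the \emph{escape property}. If $y$ belongs to an $\ell$-pseudocube $C$ and $A\subseteq[b]$ has at most $\ell$ elements, then for any $j$ there is a point $y'\in C$ with $y_j'\notin A$ which agrees with $y$ in all other coordinates.

The \emph{pattern set} of $d$ words $\bm{x}_0,\ldots,\bm{x}_c\in[b]^k$ is $\{(x_{0,i},\ldots,x_{c,i}):i\in[k]\}$. The words \emph{fail} if their pattern set is free, and otherwise they are \emph{$\ell$-pseudo-shattered}. Let $F(n,k)$ be the largest number of $\ell$-pseudo-shattered $d$-sets of columns in a $k\times n$ matrix over $[b]$, and define
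\begin{equation*}
\delta(k)=\min_\mu\ \mu^{\otimes d}\{(\bm{x}_0,\ldots,\bm{x}_c)\text{ fail}\},
\end{equation*}
the minimum being over all distributions $\mu$ on $[b]^k$. Then, for $n\geq d$,
\begin{equation}
1-\delta(k)\ \leq\ \frac{F(n,k)}{\binom nd}\ \leq\ 1-\delta(k)+\frac{1}{n}\binom d2 .
\label{eq:F}
\end{equation}
For the first inequality, draw the columns independently from an optimal $\mu$. For the second, let $\mu$ be the empirical distribution of the columns, and note that $d$ column indices drawn with replacement are distinct with probability at least $1-\binom d2/n$. Thus $\delta(k)$ is the least limiting fraction of $d$-sets that fail.

Tuples with $\bm{x}_0=\bm{x}_1$ fail, so $\delta(k)\geq b^{-k}$. If concatenations of words fail, then both parts fail, so $\delta(k+k')\leq\delta(k)\delta(k')$. Hence the optimal exponent
\begin{equation*}
E(b,\ell,d)=\lim_{k\to\infty}-\frac1k\log\delta(k)
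\end{equation*}
exists and is finite.

Logarithms are natural. We write $H$, $I$ and $D$ for entropy, mutual information and Kullback-Leibler divergence, and $h$ for the binary entropy function. We need two standard facts. If a distribution $P$ is concentrated on an event $\mathcal{E}$, then for every distribution $\pi$
\begin{equation}
\pi(\mathcal{E})\geq e^{-D(P\|\pi)} .
\label{eq:change}
\end{equation}
Moreover, for any pair of random variables $(S,X)$,
\begin{equation}
D(P_X\|\pi)=\sum_s P_S(s)\,D(P_{X|S=s}\|\pi)-I(S;X).
\label{eq:state}
\end{equation}

\section{Sphere Packing Bound for Large Alphabets}

The following theorem determines the exponent for large alphabets.

\begin{theorem}
\label{th:main}
For all $d\geq3$ and $b>\ell\geq1$,
\begin{equation}
\log\frac{b}{d\ell}\ \leq\ E(b,\ell,d)\ \leq\ \log\frac{b}{d\ell}+\frac{d^2\log^2(2d)}{\log(b/\ell)} .
\label{eq:main}
\end{equation}
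The right hand side also bounds $-\frac1k\log\delta(k)$ for every $k\geq1$.
\end{theorem}

\begin{IEEEproof}
The lower bound is contained in Theorem \ref{th:random} below. For the upper bound, see Appendix \ref{app:main}.
\end{IEEEproof}

The assumption $d\geq3$ is necessary. For $d=2$ and $\ell=1$, it is shown in \cite{AS} that $F(n,k)$ is the number of edges of a Tur\'an graph with $b^{k-o(k)}$ parts. Hence $E(b,1,2)=\log b$, rather than $\log(b/2)+o(1)$.

To prove the upper bound we need a large free set which no distribution $\mu$ can avoid. The obvious candidate, for $\ell=1$, is $\{y: y_j=1\text{ for some }j\}$. It has density about $d/b$, but it is of no use when $b>d$, because $d$ words with uniform composition cannot have the symbol $1$ in every row. A better candidate is $\{y:y_j=y_0\text{ for some }j\geq1\}$, whose density is only about $(d-1)/b$. The missing part can be recovered by splitting each symbol into $c$ digits.

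\begin{lemma}
\label{lem:free}
Let $\gamma=(\gamma_1,\ldots,\gamma_c):[b]\to[m]^c$ be at most $\ell$-to-one. Let $\mathcal{D}$ be the set of $y\in[b]^d$ that satisfy at least one of the conditions
\begin{align}
\gamma(y_j)&=\gamma(y_0)\quad\text{for some }j\in[c],\label{eq:whole}\\
\gamma_j(y_j)&=\gamma_j(y_0)\quad\text{for all }j\in[c].\label{eq:digits}
\end{align}
Then $\mathcal{D}$ is free.
\end{lemma}

\begin{IEEEproof}
Suppose that $C\subseteq\mathcal{D}$ is an $\ell$-pseudocube, and take $y\in C$. By the escape property in direction $0$, we may assume that $\gamma(y_0)\neq(\gamma_1(y_1),\ldots,\gamma_c(y_c))$. So $\gamma_t(y_t)\neq\gamma_t(y_0)$ for some $t\in[c]$. Keep $y_0$ and $y_t$ fixed. For each $j\in[c]\setminus\{t\}$ in turn, use the escape property in direction $j$ to obtain $\gamma(y_j)\neq\gamma(y_0)$. The final point belongs to $C$ and satisfies neither \eqref{eq:whole} nor \eqref{eq:digits}, a contradiction.
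\end{IEEEproof}

The set $\mathcal{D}$ is a union of $d$ pieces, one for each $j$ in \eqref{eq:whole} and one given by \eqref{eq:digits}. Each piece only asks the other words to copy prescribed digits of $\bm{x}_0$, and this can be done under any $\mu$. When $d=2$ there is a single digit and the two conditions coincide. When $d\geq3$ and the alphabet is large, the pieces are nearly disjoint.

\section{Connections with the Sauer Lemma for Pseudocubes}

We now turn to the lower bound. Define the random coding exponent
\begin{equation*}
\Er(b,\ell,d)=-\log\left[1-\left(1-1/q\right)^d\right],
\end{equation*}
and note that
\begin{equation}
\Er(b,\ell,d)\geq\max\left\{\log(q/d),\ (1-1/q)^d\right\}.
\label{eq:Er}
\end{equation}
The next lemma is a special case of the Sauer lemma of \cite{HMMS}. We include a short proof by the polynomial method.

\begin{lemma}[\cite{HMMS}]
\label{lem:sauer}
A free subset of $[b]^d$ has at most $b^d-(b-\ell)^d$ points.
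\end{lemma}

\begin{IEEEproof}
Remove the points one at a time. The remaining set $R$, if nonempty, is not an $\ell$-pseudocube. So there are a point $p\in R$ and a direction $j$ such that the line through $p$ in direction $j$ contains at most $\ell$ points of $R$.

Write the indicator of this line as a real polynomial in the variables other than $y_j$, of degree less than $b$ in each. Multiply it by a polynomial in $y_j$ of degree less than $\ell$ which equals $1$ at $p$ and vanishes at the other points of $R$ on the line. The product $f_p$ equals $1$ at $p$ and vanishes on $R\setminus\{p\}$. Now remove $p$ and continue.

The polynomials $f_p$ form a triangular system, so they are linearly independent. They lie in the span of the monomials with all exponents less than $b$ and at least one exponent less than $\ell$. There are $b^d-(b-\ell)^d$ such monomials.
\end{IEEEproof}

\begin{theorem}
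\label{th:random}
For all $d\geq2$ and $b>\ell\geq1$, we have $E(b,\ell,d)\geq\Er(b,\ell,d)\geq\log(q/d)$.
\end{theorem}

\begin{IEEEproof}
Let $\mu$ be uniform, so that the $k$ rows are independent uniform points of $[b]^d$. There are at most $2^{b^d}$ free sets. By Lemma \ref{lem:sauer} and the union bound, the probability of failure is at most
\begin{equation}
2^{b^d}e^{-k\Er(b,\ell,d)} .
\label{eq:union}
\end{equation}
The claim follows from this and \eqref{eq:Er}.
\end{IEEEproof}

Theorems \ref{th:main} and \ref{th:random} show that $E-\Er\to0$ as $b/\ell\to\infty$, for every fixed $d\geq3$.

\begin{remark}
The set $\mathcal{D}$ nearly attains the bound of Lemma \ref{lem:sauer}. If $\ell=1$ and $b=m^c$, a direct count gives
\begin{align*}
|\mathcal{D}|&=b\left[b^c-(b-1)^c\right]+(b-m)^c,\\
b^d-(b-1)^d&=b\left[b^c-(b-1)^c\right]+(b-1)^c .
\end{align*}
The last terms are asymptotically equal when $c\geq2$, while $(b-m)^c$ vanishes when $c=1$.
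\end{remark}

\section{Arbitrary Alphabets and Dimensions}

\subsection{A Covering Bound}

Theorem \ref{th:main} is useful only when $b/\ell$ is very large compared with $d$. For the other ranges we use a bound which loses a constant factor per row but has no such restriction. Say that $\bm{x}_1,\ldots,\bm{x}_r$ \emph{cover} $\bm{x}_0$ if for every row $i$ there is a $j\in[r]$ with $x_{j,i}=x_{0,i}$.

\begin{theorem}
\label{th:cover}
Let $1\leq r\leq Q$ be integers, and let $\bm{X}_0,\ldots,\bm{X}_r$ be independent words with an arbitrary common distribution on $[Q]^k$. Then
\begin{equation*}
\Pr\{\bm{X}_1,\ldots,\bm{X}_r\text{ cover }\bm{X}_0\}\geq\left(\frac{r}{67\,Q}\right)^k .
\end{equation*}
\end{theorem}

\begin{IEEEproof}
See Appendix \ref{app:cover}.
\end{IEEEproof}

For the uniform distribution this probability is at most $(r/Q)^k$, so only the constant $67$ can be improved.

\subsection{Optimality of Random Matrices up to a Constant Factor}

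\begin{theorem}
\label{th:uniform}
For all $d\geq2$ and $1\leq\ell\leq b/2$,
\begin{equation*}
\Er(b,\ell,d)\leq E(b,\ell,d)\leq68\,\Er(b,\ell,d).
\end{equation*}
If moreover $d\leq\lceil q\rceil$, then $E(b,\ell,d)\leq\log(q/d)+\log201$.
\end{theorem}

\begin{IEEEproof}
Only the upper bounds remain to be proved. Put $Q=\lceil q\rceil$ and $r=\min\{c,Q\}$, and let $\gamma:[b]\to[Q]$ be at most $\ell$-to-one. Given $\ell$-element sets $A_{r+1},\ldots,A_c\subseteq[b]$, consider
\begin{equation}
\{y:\gamma(y_j)=\gamma(y_0)\text{ for some }1\leq j\leq r\}\ \cup\ \{y:y_j\in A_j\text{ for some }r<j\leq c\}.
\label{eq:second}
\end{equation}
This set is free. Indeed, starting from a point of a pseudocube, the escape property in directions $1,\ldots,c$ leads to a point outside \eqref{eq:second}.

Let $\bm{X}_0,\ldots,\bm{X}_c$ be independent with distribution $\mu$, and let $U$ be the set of rows $i$ such that $X_{j,i}\notin A_j$ for all $j>r$. If the $A_j$ are chosen independently and uniformly, the expected size of $U$ is $k(1-1/q)^{c-r}$. Fix a choice for which $\Ex|U|$ is at most this value.

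The set $U$ is independent of $\bm{X}_0,\ldots,\bm{X}_r$. Condition on $U$, restrict these words to $U$, and apply $\gamma$ to each letter. If the first resulting word is covered by the other $r$, the pattern set lies in \eqref{eq:second}. By Theorem \ref{th:cover} and Jensen's inequality, the probability of failure is therefore at least
\begin{equation*}
\Ex\left[\left(\frac{r}{67Q}\right)^{|U|}\right]\geq\left(\frac{r}{67Q}\right)^{\Ex|U|}.
\end{equation*}
Since $\mu$ is arbitrary,
\begin{equation}
E(b,\ell,d)\leq(1-1/q)^{c-r}\log\frac{67\,Q}{r}.
\label{eq:general}
\end{equation}

We now compare this with \eqref{eq:Er}, using $q\geq2$, $Q<q+1$ and $(1-1/q)^q\geq1/4$. If $d>Q$, then $r=Q$ and
\begin{equation*}
E\leq(1-1/q)^d\,(1-1/q)^{-(Q+1)}\log67\leq(16\log67)\,\Er\leq68\,\Er .
\end{equation*}
If $d\leq Q$, then $r=d-1\geq d/2$ and $Q\leq3q/2$, so \eqref{eq:general} gives $E\leq\log(q/d)+\log201$. In this case $\Er\geq(1-1/q)^{q+1}\geq1/8$, and hence $E\leq(1+8\log201)\Er\leq68\,\Er$.
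\end{IEEEproof}

In particular, $E=(1+o(1))\log(q/d)$ whenever $q/d\to\infty$, even if $d$ grows with $q$.

\subsection{Connection with Frameproof Codes}

We finally consider the zero-error version of the problem. Let $N(k)$ be the largest $n$ for which there is a $k\times n$ matrix over $[b]$ in which \emph{every} $d$-set of columns is $\ell$-pseudo-shattered, and let
\begin{equation*}
R(b,\ell,d)=\limsup_{k\to\infty}\frac1k\log N(k).
\end{equation*}
After grouping symbols, the columns of such a matrix form a frameproof code. The upper bound below is the standard argument for those codes \cite{SSW}, \cite{Blk}.

\begin{theorem}
For all $d\geq2$ and $b>\ell\geq1$,
\begin{equation*}
\frac{\log(q/d)}{d-1}\leq\frac{\Er(b,\ell,d)}{d-1}\leq R(b,\ell,d)\leq\frac{\log\lceil q\rceil}{d-1}.
\end{equation*}
In particular, $R(b,\ell,d)=(1+o(1))\log(b/\ell)/(d-1)$ for fixed $d$ as $b/\ell\to\infty$.
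\end{theorem}

\begin{IEEEproof}
Let $\varepsilon$ be the quantity in \eqref{eq:union}, and draw $n=\lfloor(2\varepsilon)^{-1/(d-1)}\rfloor$ independent uniform columns. The expected number of failing $d$-sets is at most $n^d\varepsilon\leq n/2$. Deleting one column from each failing set gives $N(k)\geq n/2$, which proves the lower bound.

For the upper bound, take a matrix with $n\geq d$ columns in which no $d$-set fails. Apply to its entries a map $\gamma:[b]\to[Q]$ that is at most $\ell$-to-one, where $Q=\lceil q\rceil$. Split the rows into $c$ parts of size at most $\lceil k/c\rceil$.

Suppose that some column agrees, on each part, with some other column. It is then covered by at most $c$ other columns, which we may complete to exactly $c$. The pattern set of these $d$ original columns lies in the free set $\{y:\gamma(y_j)=\gamma(y_0)\text{ for some }j\in[c]\}$, a contradiction. So every column is identified by its restriction to one of the parts, and $n\leq c\,Q^{\lceil k/c\rceil}$.
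\end{IEEEproof}

\begin{remark}
For $d\geq3$, Theorem \ref{th:main} identifies the constant term $-\log d$ in $E-\log q$. We have not identified the corresponding term in $(d-1)R-\log q$, which we only locate between $-\log d$ and $o(1)$.
\end{remark}

\appendices

\section{Proof of Theorem \ref{th:main}}
\label{app:main}

Fix $k$ and a distribution $\mu$ on $[b]^k$. Recall that $c=d-1\geq2$, and put
\begin{equation*}
m=\lceil q^{1/c}\rceil\geq2,\qquad M=m^c .
\end{equation*}
Since $M\ell\geq b$, there is a map $\gamma:[b]\to[m]^c$ that is at most $\ell$-to-one. Let $\nu$ be the image of $\mu$ when $\gamma$ is applied to each letter. From now on, a word has $k$ letters and each letter has $c$ digits. Digit $t$ of letter $i$ is said to be in position $(i,t)$.

For a tuple $(\bm{x}_0,\ldots,\bm{x}_c)$ of such words, say that row $i$ has
\begin{itemize}
\item \emph{type $j$}, where $j\in[c]$, if $x_{j,i}=x_{0,i}$;
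\item \emph{type $0$} if, for every $j\in[c]$, the words $\bm{x}_j$ and $\bm{x}_0$ agree in position $(i,j)$.
\end{itemize}
A row may have several types or none. Let $\mathcal{E}$ be the event that every row has at least one type. By Lemma \ref{lem:free}, the probability of failure under $\mu^{\otimes d}$ is at least $\nu^{\otimes d}(\mathcal{E})$. We will prove that
\begin{equation}
-\frac1k\log\nu^{\otimes d}(\mathcal{E})\leq\log\frac Md+\frac{c\,\log d\,\log(2d)}{\log m}.
\label{eq:goal}
\end{equation}

Assume first that $H(\nu)\leq k\log(M/d)$. The event $\bm{x}_1=\bm{x}_0$ is contained in $\mathcal{E}$, and by Jensen's inequality its probability is $\sum_{\bm{x}}\nu(\bm{x})^2\geq e^{-H(\nu)}$. So \eqref{eq:goal} holds. We may thus assume that
\begin{equation}
k\log M-H(\nu)\leq k\log d .
\label{eq:deficit}
\end{equation}

We now construct the auxiliary distribution. Let $\bm{S}$ be uniform on $\{0,1,\ldots,c\}^k$, and let $\bm{X}_0$ be independent of $\bm{S}$ with distribution $\nu$. For a state sequence $\bm{s}$ and $j\in[c]$, define the set of positions
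\begin{equation*}
J_j(\bm{s})=\{(i,t):s_i=j,\ t\in[c]\}\ \cup\ \{(i,j):s_i=0\},
\end{equation*}
and let $V_j$ be the restriction of $\bm{X}_0$ to $J_j(\bm{S})$. Given $\bm{S}=\bm{s}$ and $\bm{X}_0$, draw $\bm{X}_1,\ldots,\bm{X}_c$ independently, where $\bm{X}_j$ has distribution $\nu$ conditioned on agreeing with $\bm{X}_0$ on $J_j(\bm{s})$. Write $\bm{X}=(\bm{X}_0,\ldots,\bm{X}_c)$. Row $i$ of $\bm{X}$ always has type $S_i$, so $P_{\bm{X}}$ is concentrated on $\mathcal{E}$.

For fixed $\bm{s}$, the density of $P_{\bm{X}|\bm{S}=\bm{s}}$ with respect to $\nu^{\otimes d}$ is, on its support, the product of the reciprocals of the probabilities of the observed values of $V_1,\ldots,V_c$. Each row contributes exactly $c$ to $\sum_j|J_j(\bm{s})|$. Hence
\begin{equation*}
D(P_{\bm{X}|\bm{S}=\bm{s}}\|\nu^{\otimes d})=\sum_{j=1}^cH(V_j|\bm{S}=\bm{s})\leq ck\log m=k\log M .
\end{equation*}
Let $B$ be the number of rows of $\bm{X}$ with at least two types. Given $\bm{X}$, the sequence $\bm{S}$ can take at most $d^B$ values, so
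\begin{equation*}
I(\bm{S};\bm{X})=k\log d-H(\bm{S}|\bm{X})\geq(k-\Ex B)\log d .
\end{equation*}
Using \eqref{eq:change} and \eqref{eq:state}, we obtain
\begin{equation}
-\log\nu^{\otimes d}(\mathcal{E})\leq k\log\frac Md+(\Ex B)\log d .
\label{eq:withB}
\end{equation}

It remains to bound $\Ex B$. We do so conditionally on $\bm{S}=\bm{s}$, and we omit this conditioning from the notation. For each $j\in[c]$ and each row $i$ with $s_i\neq j$, define a \emph{test position} for $j$ as follows. It is $(i,j)$ if $s_i\neq0$, and it is $(i,j^+)$ if $s_i=0$, where $j^+$ is the cyclic successor of $j$ in $[c]$. Since $c\geq2$, we have $j^+\neq j$, so no test position for $j$ belongs to $J_j(\bm{s})$. Let $B_j$ be the number of test positions for $j$ in which $\bm{X}_j$ agrees with $\bm{X}_0$. We claim that
\begin{equation}
B\leq B_1+\cdots+B_c .
\label{eq:BBj}
\end{equation}
Indeed, suppose that row $i$ has a type different from $s_i$. If this type is some $j\geq1$, then $\bm{X}_j$ agrees with $\bm{X}_0$ in the whole row, and in particular in the test position. If it is $0$, then $s_i\geq1$, and we can choose $j\in[c]\setminus\{s_i\}$ because $c\geq2$. For this $j$ the test position is $(i,j)$, where the two words agree.

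Fix $j$, and let $T_1,\ldots,T_a$, with $a\leq k$, be the digits of $\bm{X}_0$ in the test positions for $j$. Apply the chain rule to $H(\nu)=H(\bm{X}_0)$, revealing first $V_j$, then these digits, and then the rest. Each digit other than the $T_t$ contributes at most $\log m$. With \eqref{eq:deficit}, this gives
\begin{equation}
\sum_{t=1}^a\left[\log m-H(T_t|V_j)\right]\leq k\log M-H(\nu)\leq k\log d .
\label{eq:tests}
\end{equation}
A distribution $p$ on $m$ symbols with largest atom $p^*$ satisfies $H(p)\leq\log2+(1-p^*)\log m$. Therefore
\begin{equation}
\sum_zp(z)^2\leq p^*\leq\frac{\log m-H(p)+\log2}{\log m}.
\label{eq:collision}
\end{equation}
Given $V_j$, the words $\bm{X}_0$ and $\bm{X}_j$ are independent and identically distributed. We may thus apply \eqref{eq:collision} to the conditional distribution of each $T_t$, average over $V_j$, and sum over $t$. By \eqref{eq:tests},
\begin{equation*}
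\Ex B_j\leq\frac{k\log d+k\log2}{\log m}=\frac{k\log(2d)}{\log m}.
\end{equation*}
This holds for every $\bm{s}$. Together with \eqref{eq:BBj} and \eqref{eq:withB}, it proves \eqref{eq:goal}.

Finally, $\log m\geq(\log q)/c$, and since $e^{-x}\leq1/x$ for $x>0$,
\begin{equation*}
\log M\leq c\log(q^{1/c}+1)\leq\log q+c\,q^{-1/c}\leq\log q+\frac{c^2}{\log q}.
\end{equation*}
The right hand side of \eqref{eq:goal} is thus at most
\begin{equation*}
\log\frac qd+\frac{c^2\left[1+\log d\,\log(2d)\right]}{\log q}\leq\log\frac qd+\frac{d^2\log^2(2d)}{\log q},
\end{equation*}
where we used $\log2\,\log(2d)\geq1$ for $d\geq3$. Since $\mu$ was arbitrary, the theorem follows.

\section{Proof of Theorem \ref{th:cover}}
\label{app:cover}

Let $\nu$ be the common distribution of the words, and let $\nu_S$ denote its marginal on a set $S$ of rows. We construct an auxiliary joint distribution $P$ one word at a time, starting from $\bm{X}_0$ with distribution $\nu$. All expectations and entropies below refer to this construction.

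Let $U_j$ be the set of rows in which none of $\bm{X}_1,\ldots,\bm{X}_j$ agrees with $\bm{X}_0$, and put $u_j=\Ex|U_j|/k$, so that $u_0=1$. If $u_{j-1}=0$, draw $\bm{X}_j$ independently from $\nu$. Otherwise, set
\begin{equation*}
\theta_j=\min\left\{1,\frac{2}{r\sqrt{u_{j-1}}}\right\}.
\end{equation*}
Form a set $S_j$ by keeping each element of $U_{j-1}$ independently with probability $\theta_j$. Then draw $\bm{X}_j$ from $\nu$ conditioned on agreeing with $\bm{X}_0$ on $S_j$.

We first check that $u_r=0$. We have $u_j\leq(1-\theta_j)u_{j-1}$. If $\theta_j=1$, this gives $u_j=0$. If $\theta_j<1$, it gives
\begin{equation*}
\sqrt{u_j}\leq\sqrt{u_{j-1}}-1/r .
\end{equation*}
So either $u_{r-1}=0$, or $\sqrt{u_{r-1}}\leq1/r$ and $\theta_r=1$. In both cases $u_r=0$, which means that $P$ is concentrated on the covering event.

The conditional distribution of $\bm{X}_j$ given the earlier words depends only on $\bm{X}_0$ and $U_{j-1}$. By the chain rule,
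\begin{equation*}
D(P\|\nu^{\otimes(r+1)})=\sum_{j=1}^r\Delta_j,\qquad\Delta_j=\Ex\,D(P_{\bm{X}_j|\bm{X}_0,U_{j-1}}\|\nu),
\end{equation*}
and $\Delta_j=0$ if $u_{j-1}=0$. Fix $j$ with $u_{j-1}>0$, and abbreviate $U=U_{j-1}$, $S=S_j$, $u=u_{j-1}$ and $\theta=\theta_j$. Let $A=U_{j-1}\setminus U_j$, which contains $S$, and put
\begin{equation*}
\sigma=\frac{\Ex|S|}{k}=\theta u,\qquad a=\frac{\Ex|A|}{k}=u_{j-1}-u_j\geq\sigma .
\end{equation*}
Applying \eqref{eq:state} conditionally on $(\bm{X}_0,U)$, we find
\begin{equation}
\Delta_j=\Ex\left[-\log\nu_S(\bm{X}_0|_S)\right]-I(S;\bm{X}_j|\bm{X}_0,U).
\label{eq:Delta}
\end{equation}

Consider the first term. Given $S$, it is the entropy of $\bm{X}_0|_S$ plus the divergence of its distribution from $\nu_S$. The entropy is at most $|S|\log Q$. By data processing, the divergence is at most $D(P_{\bm{X}_0|S}\|\nu)$, whose average over $S$ is $I(S;\bm{X}_0)$. Since $S$ depends on $\bm{X}_0$ only through $U$,
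\begin{equation*}
I(S;\bm{X}_0)\leq I(S;U)=H(S)-H(S|U)\leq k\,h(\sigma)-ku\,h(\theta).
\end{equation*}
For the second term, note that $A$ is a function of $(\bm{X}_j,\bm{X}_0,U)$. By subadditivity of entropy and concavity of $h$, we have $H(S|A)\leq ka\,h(\sigma/a)$. Hence
\begin{equation*}
I(S;\bm{X}_j|\bm{X}_0,U)\geq ku\,h(\theta)-ka\,h(\sigma/a).
\end{equation*}
Substituting in \eqref{eq:Delta} and using $x\log(1/x)\leq h(x)\leq x\log(e/x)$, we obtain
\begin{align*}
\frac{\Delta_j}{k}&\leq\sigma\log Q+h(\sigma)+a\,h(\sigma/a)-2u\,h(\theta)\\
&\leq\sigma\log\frac{e^2Qa}{u^2}=\sigma\log(Kt),
\end{align*}
where $K=e^2Q\theta/u$ and $t=a/\sigma\geq1$.

Since $\theta\geq1/r\geq1/Q$, we have $\log K\geq1$, and thus $\log(Kt)\leq\log K+t-1\leq t\log K$. Using also $\theta\leq2/(r\sqrt u)$, we get
\begin{equation*}
\frac{\Delta_j}{k}\leq(u_{j-1}-u_j)\log\frac{2e^2Q}{r\,u_{j-1}^{3/2}}\leq\int_{u_j}^{u_{j-1}}\log\frac{2e^2Q}{r\,v^{3/2}}\,dv .
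\end{equation*}
Summing over $j$ gives
\begin{equation*}
\frac1kD(P\|\nu^{\otimes(r+1)})\leq\int_0^1\log\frac{2e^2Q}{r\,v^{3/2}}\,dv=\log\frac{2e^{7/2}Q}{r}\leq\log\frac{67\,Q}{r}.
\end{equation*}
The theorem now follows from \eqref{eq:change}.

\end{document}
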